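\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Non-existence of ovoids of low degree\\ in Hermitian polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing problem whether the Hermitian polar space
$H(2m+1,q^2)$ can have an ovoid when $m\ge2$. In characteristic at least
$5$, we settle this problem for ovoids of low degree: if an ovoid is
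parametrized by polynomials of degree $d$, then $q<10(d+1)^{35}$. In
Part~1, we study subvarieties of the point-hyperplane flag variety through
their second fundamental forms, and we find an absolutely irreducible
family of collinear pairs on each of them that has the dimension of an
ovoid. In Part~2, we count the points of this family. Besides the bound
above, we obtain that for $r\ge6$ and large $q$ no partial ovoid of
$H(r-1,q^2)$ contains an $(r-1)$-dimensional algebraic family of points of
bounded complexity. This is false for $r=5$.
\end{abstract}

\maketitle
{\small\tableofcontents}

2020 \textit{Mathematics subject classification}: 51E20, 51A50, 14G15, 14N05

\section{\textbf{Introduction}}

\subsection{Ovoids of Hermitian polar spaces}

Let $q$ be a power of a prime $p$. The polar space $H(r-1,q^2)$ consists of
the isotropic points of a nondegenerate Hermitian form on $\mF_{q^2}^r$.
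Two points are \textit{collinear} if they are orthogonal, and the maximal
totally isotropic subspaces are the \textit{generators}. A \textit{partial
ovoid} is a set of pairwise non-collinear points. It is an \textit{ovoid}
if it meets every generator.

Thas \cite{Th} proved that there is no ovoid if $r\ge5$ is odd, while
$H(3,q^2)$ has many ovoids. For $H(2m+1,q^2)$ with $m\ge2$, no ovoid is
known. Moorhouse \cite{Mo} showed that there is none if
\begin{equation}\label{eq:Moor}
p^{2m+1}>\binom{2m+p}{2m+1}^2-\binom{2m+p-1}{2m+1}^2,
\end{equation}
in particular if $p\le3$ and $m\ge3$. Klein \cite{Kl} excluded the case
$m>q^3$, and De~Beule and Metsch \cite{DM} excluded $H(5,4)$. As far as we
know, the problem for $H(5,q^2)$ is open for every $q>2$.

\subsection{Ovoids of low degree}

After one point is removed, an ovoid of $H(2m+1,q^2)$ becomes the graph of
a map $\mF_q^{2m+1}\to\mF_q^{2m}$. We say that the ovoid has \textit{degree
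at most $d$} if this map is given by polynomials of degree at most $d$
(Definition~\ref{def:degree}).

For quadrics, the study of ovoids whose degree is small compared with $q$
is due to Bartoli, Durante, Grimaldi and Timpanella. They treated $Q(4,q)$
\cite{BD}, $Q(6,q)$ \cite{BDG1}, a class of ovoids of $Q^+(5,q)$
\cite{BDG2}, and ovoids of $Q^+(7,q)$ of degree at most three \cite{BDGT}.
We take from these papers the starting point: the variety of collinear
pairs cannot have an absolutely irreducible component defined over $\mF_q$.
For a quadric this variety is a hypersurface, and one can study the
factorizations of its equation. In the Hermitian case it is cut out by two
equations, and we know of no earlier result of this kind for $m\ge2$.

\subsection{Non-existence of algebraic ovoids}

The points of $H(r-1,q^2)$ are the $\mF_q$-points of a twisted form $\Fl$
of the point-hyperplane flag variety (Subsection~\ref{sub:flag}). We say
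that a morphism $\psi\colon X\to\Fl$ has \textit{complexity at most
$\delta$} if $X$ is a closed subvariety of $\mA^\delta$ of degree at most
$\delta$ and $\psi$ is given by polynomials of degree at most $\delta$. Our
main result is the following.

\begin{thm}\label{thm:main}
Assume that $p\ge5$.
\begin{enumerate}[$(1)$]
\item Let $m\ge2$ and $d\ge1$. If $H(2m+1,q^2)$ has an ovoid of degree at
most $d$, then $q<10(d+1)^{35}$.
\item For $r\ge6$ and $\delta\ge1$, there is a constant $q_0(r,\delta)$
with the following property. Let $q\ge q_0(r,\delta)$, let $X$ be an
absolutely irreducible $\mF_q$-variety of dimension $r-1$, and let
$\psi\colon X\to\Fl$ be an $\mF_q$-morphism with finite fibers and of
complexity at most $\delta$. Then $\psi(X(\mF_q))$ contains two distinct
collinear points of $H(r-1,q^2)$.
\end{enumerate}
\end{thm}

By \eqref{eq:Moor}, assertion (1) holds in every characteristic if $m\ge3$.
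We do not assume that $p$ is large compared with the degree. Thus
parametrizations involving small powers of the Frobenius map, as in
Kantor's ovoids of $Q(4,q)$ \cite{Ka}, are also excluded.

An ovoid has $q^{r-1}+1$ points, and $\psi$ need not be injective. Hence
(2) also excludes ovoids that are polynomial only on a part of positive
density defined by power residue conditions. The bound $r\ge6$ is sharp
(Example~\ref{ex:five}).

\subsection{Structure of the paper}

Part~\ref{part:geo} is devoted to Theorem~\ref{thm:geo}, the geometric form
of Theorem~\ref{thm:main}. If it failed, the variety of collinear pairs
would have several conjugate components through the diagonal. In
Section~\ref{sec:pairs}, we deduce from this that a natural quadratic form
has rank at most three on the tangent spaces of the cone over $X$, and that
the associated pairing has a large critical locus. In
Section~\ref{sec:second}, we construct a canonical family of isotropic
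tangent subspaces. We show that it is constant along a large part of the
critical locus, and also that it cannot be. In Part~\ref{part:ovoids}, we
prove Theorem~\ref{thm:main}~(2) in Section~\ref{sec:partial} and
Theorem~\ref{thm:main}~(1) in Section~\ref{sec:degree}.

\subsection{Remaining problems}

We do not decide the existence of ovoids of arbitrary degree. Nor do we
treat ovoids of low degree of $H(5,q^2)$ for $p=2,3$: we divide by $2$
throughout, and by $3$ in Proposition~\ref{prop:line}. We have not tried to
optimize the exponent $35$.

\vspace{5pt}
\noindent\textbf{Notation.}
\begin{itemize}
\item $k$ is an algebraic closure of $\mF_q$. Points and irreducible
components are taken over $k$, and closed subsets carry the reduced
structure.
\item $\varphi$ is the Frobenius map on the points of an $\mF_q$-variety. A
closed subset is defined over $\mF_q$ if and only if it is
$\varphi$-stable.
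\item For a set $Y$ of pairs, $Y_x:=\{y\mid(x,y)\in Y\}$.
\end{itemize}

\part{Subvarieties of the flag variety}\label{part:geo}

\textit{In this part, $p\ge5$ and $r\ge6$.}

\section{\textbf{Collinear pairs near the diagonal}}\label{sec:pairs}

\subsection{The twisted flag variety}\label{sub:flag}

Let $\mV:=k^r\oplus k^r$. For $x=(a,\alpha)$ and $y=(b,\beta)$, we set
\[
Q(x):=a\cdot\alpha,\quad \ip xy:=a\cdot\beta+\alpha\cdot b,\quad
\iota x:=(a,-\alpha),\quad \Omega(x,y):=\ip{\iota x}{y}.
\]
Then $\Omega$ is a symplectic form and $\ip{\iota x}{\iota y}=-\ip xy$. The
symbol $\perp$ and the word \textit{isotropic} refer to $Q$ unless $\Omega$
is mentioned. The torus $G:=\mathbb{G}_m^2$ acts on $\mV$ by scaling the
two summands.

The map $\varphi(a,\alpha):=(\alpha^{(q)},a^{(q)})$, where $(q)$ denotes
the coordinatewise $q$-th power, defines $\mF_q$-structures on $\mV$ and on
\[
\Fl:=\{a\cdot\alpha=0\}\subset\mP^{r-1}\times\mP^{r-1}.
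\]
The $\mF_q$-points of $\Fl$ are the points $([a],[a^{(q)}])$ with
$[a]\in H(r-1,q^2)$. Two of them are collinear or equal if and only if
their representatives satisfy $a\cdot\beta=\alpha\cdot b=0$, that is,
\begin{equation}\label{eq:coll}
\ip xy=\Omega(x,y)=0.
\end{equation}
For a morphism $\psi\colon X\to\Fl$, let $H_X\subset X\times X$ be the
closed subset defined by \eqref{eq:coll}. It contains the diagonal
$\Delta_X$.

\begin{thm}\label{thm:geo}
Let $X$ be an absolutely irreducible $\mF_q$-variety of dimension $r-1$ and
$\psi\colon X\to\Fl$ an $\mF_q$-morphism with finite fibers. Then there is
an absolutely irreducible $\mF_q$-subvariety $Y$ such that
$\Delta_X\subsetneq Y\subset H_X$.
\end{thm}

The proof occupies the rest of Part~\ref{part:geo}. We are free to shrink
$X$. After doing so, $\psi$ is a finite purely inseparable morphism
followed by an unramified one, both defined over $\mF_q$. The first is a
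universal homeomorphism, so we may assume that $X$ is smooth and $\psi$ is
unramified.

Let $\hX\to X$ be the $G$-torsor of representatives in $\mV$ of the points
$\psi(x)$. It has dimension $r+1$ and an unramified map to
$\{Q=0\}\subset\mV$. We use the same letter for a point of $\hX$ and for
its image in $\mV$. The tangent space $T_x$ of $\hX$ is then a subspace of
$\mV$, and
\[
P_x:=kx+k\iota x\subset T_x\subset x^\perp .
\]
Let $\hH\subset\hX\times\hX$ be defined by \eqref{eq:coll}, and let
$\Delta$ be the diagonal of $\hX$.

\begin{lem}\label{lem:theta}
For general $x$, the linear form $\theta_x:=\Omega(x,\cdot)|_{T_x}$ is
nonzero, and the equation $\Omega(x,y)=0$ defines a hypersurface
$D\subset\hX\times\hX$ which is smooth at $(x,x)$.
\end{lem}

\begin{proof}
The exterior derivative of the $1$-form $\theta$ is $2\Omega|_{T_x}$. This
is nonzero because $\dim T_x>\frac12\dim\mV$. The differential of
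$\Omega(x,y)$ at $(x,x)$ is $(u,v)\mapsto\theta_x(v-u)$.
\end{proof}

\subsection{Conjugate components}

\textit{From now until the end of Part~\ref{part:geo}, we assume that the
conclusion of Theorem~\ref{thm:geo} fails for $X$.}

We work in a small Zariski neighborhood of the generic point of $\Delta$,
which is symmetric and $\varphi$-stable. Accordingly, a \textit{component}
of a closed subset $Y\supset\Delta$ means an irreducible component
containing $\Delta$. We write $Y'$ for the union of the pairwise
intersections of the distinct components of $Y$. If $Y$ is $\varphi$-stable
or symmetric, then so is $Y'$.

\begin{defn}
A $\varphi$-stable closed subset $Y$ with $\Delta\subset Y\subset\hH$ is
\textit{admissible} if, for general $x$, some irreducible component of
$Y_x$ through $x$ does not lie in $P_x$.
\end{defn}

\begin{lem}\label{lem:red}
Let $Y$ be admissible.
\begin{enumerate}[$(1)$]
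\item $Y$ has at least two components. For general $x$, the fiber $Y_x$ has
at least two irreducible components through $x$.
\item Assume that $Y'$ is also admissible and that $Y$ is a divisor in a
smooth variety $M$. Then any function $e$ on $M$ vanishing on $Y$ vanishes
to order at least two along $\Delta$, and its Hessian along $\Delta$ has
rank at most one.
\end{enumerate}
\end{lem}

\begin{proof}
(1). A unique component would be $\varphi$-stable. By our assumption, the
closure of its image in $H_X$ would be $\Delta_X$. Then $y\in Gx$ on this
component, contrary to admissibility. Every component dominates $\hX$, and
the intersection of two components has smaller dimension than either. This
gives the assertion on fibers.

(2). The local ring of $M$ along $\Delta$ is factorial. Hence $e$ is
divisible by the product of the local equations $e_1,e_2,\dots$ of the
components of $Y$. If the Hessian is nonzero, then there are exactly two
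components and the Hessian is proportional to $de_1\,de_2$. If it has rank
two, then $Y'=\{e_1=e_2=0\}$ is smooth along $\Delta$. This contradicts (1)
for $Y'$.
\end{proof}

\begin{prop}\label{prop:rank}
For general $x$, the form $Q|_{T_x}$ has rank $2+\rho$ with
$\rho\in\{0,1\}$. Its radical $R_x:=T_x\cap T_x^\perp$ has dimension
$r-1-\rho$, satisfies $R_x\cap P_x=kx$, and contains every isotropic vector
of $T_x^\perp$.
\end{prop}

\begin{proof}
The fibers of $\hH$ have dimension at least $r-1>2$, so $\hH$ is
admissible. By Lemma~\ref{lem:red}~(1), it is not equal to $D$, so it is a
divisor in $D$. Then $\hH'$ has pure codimension two in $D$. Its general
fibers have dimension $r-2>2$, so $\hH'$ is admissible as well.

We apply Lemma~\ref{lem:red}~(2) to $M=D$ and $e=\ip xy=-Q(x-y)$. It shows
that $Q$ has rank $\rho\le1$ on $\ker\theta_x=T_x\cap(\iota x)^\perp$. The
vector $\iota x\in T_x$ is isotropic, and it is not in $R_x$ by
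Lemma~\ref{lem:theta}. Hence $Q|_{T_x}$ has rank $2+\rho$. Finally,
$\dim T_x^\perp=r-1$, so $T_x^\perp/R_x$ is a nondegenerate quadratic space
of dimension $\rho\le1$.
\end{proof}

\subsection{The critical locus}

Consider the function $f(x,y):=\ip xy$ on $\hX\times\hX$, and set
\[
Z:=\hH'\cap\{df=0\}.
\]
It is symmetric and $\varphi$-stable, and it contains $\Delta$.

\begin{prop}\label{prop:Z}
The set $Z$ has pure codimension four in $\hX\times\hX$ and is admissible.
For $(x,y)\in Z$, we have $y\in R_x$ and $x\in R_y$.
\end{prop}

\begin{proof}
The differential of $f|_D$ vanishes on $\hH'$. Hence
$df=c\cdot d(\Omega(x,y))$ along $\hH'$ for a regular function $c$ on
$\hH'$, and $Z=\{c=0\}$. The components of $\hH$, and so those of $\hH'$,
are stable under the connected group $G\times G$. Therefore they contain
the points $(x,x+s\iota x)$. On a tangent vector $(u,0)$ at such a point,
$df$ takes the value $s\theta_x(u)$, and $d(\Omega(x,y))$ takes the value
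$-\theta_x(u)$. Thus $c=-s$ there, and $c$ is non-constant on each
component of $\hH'$.

Since $\hH'$ has pure codimension three, $Z$ has pure codimension four. Its
general fibers have dimension $r-3>2$, so $Z$ is admissible. The condition
$df=0$ means that $y\in T_x^\perp$ and $x\in T_y^\perp$. Both vectors are
isotropic, so the last assertion follows from Proposition~\ref{prop:rank}.
\end{proof}

We regard vector fields on $\hX$ as $\mV$-valued functions and write
$\partial_uv$ for the derivative of $v$ along $u$. For $w\in T_x^\perp$,
the second fundamental form
\[
A_x^w(u,v):=\ip{\partial_uv}{w}
\]
is a symmetric bilinear form on $T_x$. The Hessian of $f$ at $(x,y)\in Z$
is the form on $T_x\oplus T_y$ given by
\begin{equation}\label{eq:hess}
B\big((u,v),(u',v')\big)=A_x^y(u,u')+A_y^x(v,v')+\ip{u}{v'}+\ip{u'}{v}.
\end{equation}
Since $df$ vanishes on $Z$, the Zariski tangent space of $Z$ satisfies
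\begin{equation}\label{eq:ker}
T_{(x,y)}Z\subset\ker B,\quad\text{and hence}\quad\operatorname{rank}B\le4.
\end{equation}
On the diagonal we have $A_x^x(u,v)=-\ip uv$. After shrinking our
neighborhood, we may therefore assume that
\begin{equation}\label{eq:open}
\operatorname{rank}A_y^x\ge2+\rho\quad\text{and}\quad
A_x^y(\iota x,\cdot)\ne0\qquad\text{for all }(x,y)\in Z.
\end{equation}

\section{\textbf{A canonical family of isotropic subspaces}}\label{sec:second}

\subsection{The Gauss equation}

We shrink $X$ so that the spaces $R_x$ form a vector bundle $R$. There is
an orthogonal decomposition $R^\perp/R=T/R\oplus T^\perp/R$. The next lemma
is a form of the classical Gauss equation for a degenerate induced metric.
The factor $3$ arises as in O'Neill's formula \cite{ON}.

\begin{lem}\label{lem:gauss}
There are an alternating form $\pi\colon R\times R\to T/R$ and a symmetric
form $n\colon R\times R\to T^\perp/R$ such that, for sections $u,w$ of $R$,
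\begin{equation}\label{eq:dec}
\partial_uw\equiv\pi(u,w)+n(u,w),\qquad[u,w]\equiv2\pi(u,w)\pmod R.
\end{equation}
Moreover, for $v\in T$,
\begin{gather}
A^w(u,v)=-\ip{\pi(u,w)}{v},\label{eq:a}\\
\Omega(u,w)=-\ip{\pi(u,w)}{\iota x},\label{eq:b}\\
3\ip{\pi(u,w)}{\pi(u,w)}=\ip{n(u,w)}{n(u,w)}-\ip{n(u,u)}{n(w,w)}.\label{eq:c}
\end{gather}
\end{lem}

\begin{proof}
Differentiating $\ip wv=0$ along $u$ and $\ip uw=0$ along $v$, we obtain
\[
\ip{\partial_uw}{v}=-A^w(u,v),\qquad A^w(u,v)=-A^u(w,v).
\]
On $R\times R\times R$, the form $A^w(u,v)$ is symmetric in $(u,v)$ and
skew in $(u,w)$, so it vanishes. Hence $\partial_uw\in R^\perp$. Its class
modulo $R$ is tensorial in $u$ and $w$, and we define $\pi$ and $n$ as the
two components of this class. The displayed equalities give \eqref{eq:a}
and show that $\pi$ is alternating. The form $n$ is symmetric because
$[u,w]=\partial_uw-\partial_wu$ lies in $T$. This proves \eqref{eq:dec}.
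Differentiating $\ip{\iota x}{w}=0$ along $u$ gives \eqref{eq:b}.

Now we pair the identity
$\partial_u\partial_ww-\partial_w\partial_uw-\partial_{[u,w]}w=0$ with $u$.
Writing $\pi$ and $n$ for the values at $(u,w)$, the three terms are
\begin{align*}
\ip{\partial_u\partial_ww}{u}&=-\ip{\partial_ww}{\partial_uu}
 =-\ip{n(w,w)}{n(u,u)},\\
-\ip{\partial_w\partial_uw}{u}&=\ip{\partial_uw}{\partial_wu}
 =\ip nn-\ip\pi\pi,\\
-\ip{\partial_{[u,w]}w}{u}&=-A^u(w,[u,w])=-2\ip\pi\pi.
\end{align*}
Their sum is zero, which is \eqref{eq:c}.
\end{proof}

Near its generic point, $\hX$ is a closed subvariety of a variety $U$ which
is \'etale over $\mV$. We set
\[
\mathcal R:=\{(x,y)\in\hX\times U\mid y\in R_x\}.
\]
This is a smooth variety containing $Z$. If $\rho=1$, its fibers over $\hX$
have dimension $r-2$, so $Z$ is a divisor in $\mathcal R$. In this case the
general fiber $Z'_x$ has pure dimension $r-4\ge2$ and lies in $R_x$. Since
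$R_x\cap P_x=kx$, the set $Z'$ is then admissible.

\begin{prop}\label{prop:line}
If $\pi\ne0$, then the values of $\pi$ span an isotropic line in $T/R$.
\end{prop}

\begin{proof}
We claim that the right-hand side of \eqref{eq:c} vanishes. If $\rho=0$,
then $n=0$. If $\rho=1$, choose a function $e$ on $U$ vanishing on $\hX$
such that $de$ is nonzero on $T_x^\perp/R_x$ for general $x$. The Hessian
of $e|_{R_x}$ at $x$ is $-de(n(u,w))$. We apply Lemma~\ref{lem:red}~(2) to
$Z\subset\mathcal R$ and the function $e(y)$. It shows that $n$ has rank at
most one, and the claim follows.

Since $p\ne3$, every $\pi(u,w)$ is isotropic. The space $T/R$ is
nondegenerate of dimension at most three. Hence, whenever
$\pi(u,\cdot)\ne0$, its image is a line $\ell(u)$. If $\pi(u,w)\ne0$, then
$\ell(u)=\ell(w)$. Given two such vectors $u$ and $u'$, we can choose $w$
with $\pi(u,w)\ne0$ and $\pi(u',w)\ne0$. Thus $\ell(u)=\ell(u')$.
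\end{proof}

\begin{defn}
If $\pi\ne0$, let $\Lambda_x\subset T_x$ be the inverse image of the line
in Proposition~\ref{prop:line}. If $\pi=0$, let $\Lambda_x:=R_x+k\iota x$.
\end{defn}

The space $\Lambda_x$ is totally isotropic of dimension $r-\rho$. The
family $\Lambda$ is canonical, so it is equivariant under $G$ and
$\varphi$. There are two cases.

\begin{enumerate}[(A)]
\item $\Lambda_x=R_x+k\iota x$. Then $\Omega|_{\Lambda_x}=0$, by
\eqref{eq:b} and the equality $\Omega(\iota x,u)=\ip xu$.
\item $\Lambda_x\ne R_x+k\iota x$. Two distinct isotropic lines of $T/R$
are not orthogonal. Hence $\theta_x|_{\Lambda_x}$ is nonzero with kernel
$R_x$, and $\Omega|_{R_x}\ne0$ by \eqref{eq:b}. Therefore
\[
\operatorname{rank}\Omega|_{\Lambda_x}=2+\operatorname{rank}\Omega|_{R_x}\ge4.
\]
\end{enumerate}

\subsection{Fibers of isotropic families}

The maps considered below may be inseparable. We only use that the
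\textit{reduced} fiber of a morphism through a general point is smooth at
that point.

\begin{lem}\label{lem:fiber}
Let $x\mapsto L_x$ be a $\varphi$-equivariant rational family of totally
isotropic subspaces of $\mV$ with $x\in L_x$. For general $x\in\hX$, let
$\Phi_x$ be the irreducible component through $x$ of $\{y\mid L_y=L_x\}$.
\begin{enumerate}[$(1)$]
\item If $\Omega|_{L_x}=0$, then $\Phi_x$ lies in $P_x$.
\item If $\Omega(x,L_x)\ne0$, then $\dim\Phi_x\le\max\{2,\frac12\dim L_x\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The set $\{L_x=L_y\}$ is $\varphi$-stable and lies in $\hH$, and its
general fiber is smooth at $x$. By Lemma~\ref{lem:red}~(1), it is not
admissible.

(2). Since $\iota x$ is not orthogonal to $L_x$, we have $L_x\cap P_x=kx$.
Let $N_x$ be the kernel of $\Omega|_{L_x}$, so that $x\notin N_x$, and let
$\sigma\colon L_x\to L_x/N_x$ be the projection. The set
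$\{L_x=L_y,\ y-x\in N_x\}$ is $\varphi$-stable and lies in $\hH$. Its
fibers are those of the rational map $x\mapsto(L_x,\sigma(x))$. As in (1),
it is not admissible. Since $(x+N_x)\cap P_x=\{x\}$, it follows that
$\sigma$ is generically finite on $\Phi_x$.

Suppose that $j:=\dim\Phi_x$ exceeds the stated bound, and let
$\overline\Phi$ be the closure of $\sigma(\Phi_x)$. Its dimension $j$ is
more than half that of the symplectic space $L_x/N_x$. As in
Lemma~\ref{lem:theta}, the $1$-form $\Omega(z,dz)$ is nonzero on
$\overline\Phi$.

We replace $x$ by a general point of $\Phi_x$. Then the section of
$\overline\Phi$ by the hyperplane $\Omega(\sigma(x),\cdot)=0$ is smooth of
dimension $j-1$ at $\sigma(x)$. Near $x$, the map
$\Phi_x\to\overline\Phi$ is a homeomorphism followed by an \'etale
morphism. Hence the fiber over $x$ of
\[
Y:=\{L_x=L_y,\ \Omega(x,y)=0\}\subset\hH
\]
has exactly one irreducible component through $x$. This component lies in
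$L_x$ and has dimension $j-1\ge2$, so $Y$ is admissible. This contradicts
Lemma~\ref{lem:red}~(1).
\end{proof}

\begin{prop}\label{prop:nonconst}
Set $Y:=Z$ if $\rho=0$ and $Y:=Z'$ if $\rho=1$. Then the equality
$\Lambda_x=\Lambda_y$ does not hold identically on $Y$.
\end{prop}

\begin{proof}
Suppose that it does, and define $\Phi_x$ for $L=\Lambda$. The set $Y$ is
admissible, and $Y_x$ has pure dimension $r-3-\rho$. Every irreducible
component of $Y_x$ through $x$ lies in $\Phi_x$. In case (A), this
contradicts Lemma~\ref{lem:fiber}~(1).

In case (B), we use that there are at least two such components. Since
$\Phi_x$ is irreducible and $r-\rho\ge5$, we get
\[
\dim\Phi_x\ge r-2-\rho>\max\{2,\tfrac12(r-\rho)\}.
\]
This contradicts Lemma~\ref{lem:fiber}~(2).
\end{proof}

In the next two subsections, we show that the equality does hold on $Y$.

\subsection{The case where $\rho=1$}

\begin{prop}\label{prop:one}
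If $\rho=1$, then $\Lambda_x=\Lambda_y$ on $Z'$.
\end{prop}

\begin{proof}
Let $(x,y)$ be a general point of a component of $Z'$. We first show that
$R_x\ne R_y$. Otherwise $L_x=L_y$ on this component, where
$L_x:=\ker(\Omega|_{R_x})$ contains $x$. By Lemma~\ref{lem:fiber}~(1), the
fiber of this component would lie in $R_x\cap P_x=kx$ near $x$. This is
impossible, since the fiber has dimension $r-4\ge2$.

The divisor $Z\subset\mathcal R$ is singular at $(x,y)$. Hence its Zariski
tangent space is that of $\mathcal R$, which contains $0\oplus R_x$. By
\eqref{eq:hess} and \eqref{eq:ker}, we have $R_x\subset T_y$ and
$R_x\subset\ker A_y^x$. By \eqref{eq:open}, this kernel has dimension at
most $r-2$, so it is equal to $R_x$.

In particular $R_y\not\subset\ker A_y^x$. By \eqref{eq:a} at the point $y$,
there is $u\in R_y$ with $\pi(u,x)\ne0$, and $R_x$ is orthogonal to
$\pi(u,x)$. Thus the image of $R_x$ in $T_y/R_y$ is totally isotropic and
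orthogonal to the isotropic line $\Lambda_y/R_y$. It is therefore contained
in that line. Comparing dimensions, we get $\Lambda_y=R_x+R_y$. Since $Z'$
is symmetric, we also have $\Lambda_x=R_x+R_y$.
\end{proof}

\subsection{The case where $\rho=0$}

In this case $n=0$, and $\Lambda_x$ is a maximal isotropic subspace of
$\mV$.

\begin{lem}\label{lem:parallel}
Let $w$ be a section of $\Lambda$. Then
$\partial_{\iota x}w-\iota w\in\Lambda$, and $\partial_uw\in\Lambda$ for
every $u\in\Lambda$.
\end{lem}

\begin{proof}
The first assertion is the infinitesimal form of the $G$-equivariance. The
differential of $x\mapsto\Lambda_x$ sends $u\in T$ to the alternating form
$(w,w')\mapsto\ip{\partial_uw}{w'}$ on $\Lambda$. We have to show that the
kernel of this differential contains $\Lambda$.

For $u\in R$, the alternating form has the hyperplane $R$ in its radical by
\eqref{eq:dec}, so it is zero. Thus the kernel contains $R$. In case (A),
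the form attached to $u=\iota x$ is $\Omega|_\Lambda=0$. In case (B), we
have $\Lambda=R+[R,R]$ by \eqref{eq:dec}, and the kernel of the
differential of a morphism is closed under brackets.
\end{proof}

\begin{prop}\label{prop:zero}
If $\rho=0$, then $\Lambda_x=\Lambda_y$ on $Z$.
\end{prop}

\begin{proof}
Suppose that $\Lambda_x\ne\Lambda_y$ at a general point $(x,y)$ of a
component $Z_1$ of $Z$, and set $S:=\Lambda_x\cap\Lambda_y$. Since $\hX$ is
irreducible, $\Lambda_x$ and $\Lambda_y$ belong to the same family of
maximal isotropic subspaces. Hence $\dim\Lambda_x/S$ is even. The form
$\ip{\cdot}{\cdot}$ pairs $\Lambda_x/S$ and $\Lambda_y/S$ perfectly.

By Lemma~\ref{lem:parallel}, the forms $A_x^y$ and $A_y^x$ vanish on
$\Lambda_x$ and $\Lambda_y$ respectively. By \eqref{eq:hess}, the
restriction of $B$ to $\Lambda_x\oplus\Lambda_y$ has radical $S\oplus S$
and rank $2\dim\Lambda_x/S$. By \eqref{eq:ker}, we have
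$\dim\Lambda_x/S=2$, and both $B$ and its restriction have rank four. It
follows that
\begin{equation}\label{eq:span}
S\oplus S\subset\ker B=T_{(x,y)}Z_1,\qquad
\ker B+(\Lambda_x\oplus\Lambda_y)=T_x\oplus T_y.
\end{equation}

\vspace{3pt}
\noindent\textbf{Case (A).} Since $\Omega|_{\Lambda_y}=0$, we have
$\iota\Lambda_y\subset\Lambda_y^\perp=\Lambda_y$. As $x\in R_y$, this gives
$\iota x\in S$. By \eqref{eq:span}, we get $A_x^y(\iota x,\cdot)=0$, which
contradicts \eqref{eq:open}.

\vspace{3pt}
\noindent\textbf{Case (B).} By \eqref{eq:span}, there is a rational vector
field $\xi$ on $Z_1$ whose two components lie in $\Lambda_x$ and in
$\iota y+\Lambda_y$. For a rational section $w$ of $S$ over $Z_1$,
Lemma~\ref{lem:parallel} gives
\[
\mu w:=\partial_\xi w\in\Lambda_x,\qquad
\nu w:=\partial_\xi w-\iota w\in\Lambda_y .
\]
These induce linear maps $\mu\colon S\to\Lambda_x/S$ and
$\nu\colon S\to\Lambda_y/S$, and we have $\iota w=\mu w-\nu w$.

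Let $w'$ be another section of $S$. Then
$\Omega(w,w')=\ip{\mu w-\nu w}{w'}=0$ identically on $Z_1$. Differentiating
along $\xi$, we obtain
\[
0=\Omega(w,\mu w')-\Omega(w',\mu w)=-\ip{\nu w}{\mu w'}+\ip{\nu w'}{\mu w}.
\]
On the other hand,
\[
0=-\ip{w}{w'}=\ip{\iota w}{\iota w'}=-\ip{\nu w}{\mu w'}-\ip{\nu w'}{\mu w}.
\]
Hence the images of $\mu$ and $\nu$ are orthogonal.

For $z\in\Lambda_x$, we have $\Omega(w,z)=-\ip{\nu w}{z}$. The form
$\Omega|_{\Lambda_x}$ has rank at least four, and $S$ has codimension two
in $\Lambda_x$. Hence $\nu$ has rank at least two, that is, $\nu$ is
surjective. The same argument with $\Lambda_y$ shows that $\mu$ is
surjective. This contradicts the perfectness of the pairing between
$\Lambda_x/S$ and $\Lambda_y/S$.
\end{proof}

Propositions~\ref{prop:one} and \ref{prop:zero} contradict
Proposition~\ref{prop:nonconst}. This completes the proof of
Theorem~\ref{thm:geo}.

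\part{Ovoids and partial ovoids}\label{part:ovoids}

\section{\textbf{Algebraic partial ovoids}}\label{sec:partial}

\subsection{Counting points}

Theorem~\ref{thm:geo} gives no bound for the degree of $Y$. We obtain one
by the standard device of intersecting conjugate components.

\begin{lem}\label{lem:degree}
Let $H$ be a closed subset of an affine space defined over $\mF_q$, and let
$Y\subset H$ be an absolutely irreducible $\mF_q$-subvariety. Assume that
the irreducible components of $H$ containing $Y$ have dimension at most
$\dim Y+j$, and that the sum of their degrees is at most $\gamma$. Then
there is an absolutely irreducible $\mF_q$-variety $Y^*$ of degree at most
$\gamma^{2^j}$ with $Y\subset Y^*\subset H$.
\end{lem}

\begin{proof}
Let $\mathcal C_0$ be the set of irreducible components of $H$ containing
$Y$. If $\mathcal C_i$ has more than one member, consider the union of the
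pairwise intersections of its members. Let $\mathcal C_{i+1}$ be the set of
irreducible components of this union which contain $Y$.

Each $\mathcal C_i$ is nonempty and is permuted by $\varphi$. At each step
the maximal dimension drops, and the sum of the degrees is at most squared
by B\'ezout's inequality. Hence $\mathcal C_i$ has a single member $Y^*$
for some $i\le j$.
\end{proof}

\begin{thm}[{\cite[Thm.~7.1]{CM}}]\label{thm:CM}
Let $Y$ be an absolutely irreducible affine $\mF_q$-variety of dimension
$s>0$ and degree $\gamma$. If $q>2(s+1)\gamma^2$, then
\[
\big|\#Y(\mF_q)-q^s\big|\le(\gamma-1)(\gamma-2)q^{s-1/2}+5\gamma^{13/3}q^{s-1}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(2)$]
By Theorem~\ref{thm:geo} and Lemma~\ref{lem:degree}, the set $H_X$ contains
an absolutely irreducible $\mF_q$-variety of dimension at least $r$ whose
degree is bounded in terms of $r$ and $\delta$. By Theorem~\ref{thm:CM}, we
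have $\#H_X(\mF_q)\ge q^r/2$ for large $q$.

The set $\{\psi(x)=\psi(y)\}$ has dimension $r-1$ and bounded degree, so it
has $O_{r,\delta}(q^{r-1})$ rational points. Hence, for large $q$, some
$(x,y)\in H_X(\mF_q)$ satisfies $\psi(x)\ne\psi(y)$.
\end{proof}

\subsection{An example for $r=5$}

The following example combines Kantor's unitary construction \cite{Ka} with
a familiar cone construction (cf.~\cite{MPS}).

\begin{example}\label{ex:five}
Let $p\ge5$ and $q\equiv1\pmod3$. The form $\operatorname{tr}(AB)$ on the
Hermitian $3\times3$ matrices of trace zero is then elliptic. The matrices
of rank one give $q^3+1$ pairwise non-orthogonal isotropic points.
Projecting stereographically from one of them, we obtain a polynomial
embedding $\epsilon$ of $\mA^3$ into an elliptic quadratic space of
dimension six. The differences of distinct points of $\epsilon(\mF_q^3)$
are non-isotropic.

We identify this quadratic space with $\mF_{q^2}^3$ with the form
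$e\cdot\bar e$, where the bar denotes the $q$-th power. Consider the $q^4$
points
\[
(1,e,w),\qquad e\in\epsilon(\mF_q^3),\quad w+\bar w+e\cdot\bar e=0,
\]
of $H(4,q^2)$. The Hermitian product $h=w+\bar w'+e\cdot\bar e'$ of two of
them satisfies $h+\bar h=-(e-e')\cdot(\bar e-\bar e')$, and $h=w-w'$ if
$e=e'$. Hence they form a partial ovoid parametrized by $\mA^4$. Thus
Theorem~\ref{thm:main}~(2) fails for $r=5$.
\end{example}

\section{\textbf{The degree of an ovoid}}\label{sec:degree}

\subsection{Parametrization}

Let $\sO$ be an ovoid of $H(2m+1,q^2)$. We choose coordinates $(z,u,v,w)$
with $z,w\in\mF_{q^2}$ and $u,v\in\mF_{q^2}^m$ such that the polar space is
\[
z\bar w+w\bar z+u\cdot\bar v+v\cdot\bar u=0
\]
and $\mathsf p_\infty:=(0,0,0,1)$ belongs to $\sO$. The points not
collinear with $\mathsf p_\infty$ are
\[
(1,\ u,\ v,\ \tau-v\cdot\bar u)\qquad\text{with }\tau+\bar\tau=0.
\]
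The Hermitian product of two such points is
\begin{equation}\label{eq:h}
\tau-\tau'-v\cdot(\bar u-\bar u')+\bar v'\cdot(u-u').
\end{equation}
For fixed $(u,\tau)$, these points form the affine part of a generator. The
other points of this generator are collinear with $\mathsf p_\infty$ and
different from it. Hence $\sO$ contains exactly one point with given
$(u,\tau)$, say with $v=F(u,\tau)$. Choosing bases over $\mF_q$, we regard
$F$ as a map $\mF_q^{2m+1}\to\mF_q^{2m}$.

\begin{defn}\label{def:degree}
The ovoid $\sO$ has \textit{degree at most $d$} if, for some choice of
coordinates as above, $F$ is given by polynomials over $\mF_q$ of degree at
most $d$.
\end{defn}

\subsection{The explicit bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(1)$]
Set $u_3=\dots=u_m=0$ and discard $v_3,\dots,v_m$. By \eqref{eq:h}, this
gives $q^5$ pairwise non-collinear points of $H(5,q^2)$, parametrized in
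the same way by polynomials of degree at most $d$. So we may assume that
$m=2$.

The polynomials define an embedding $\psi\colon X=\mA^5\to\Fl$ over
$\mF_q$. The set $H_X\subset\mA^{10}$ is cut out by \eqref{eq:h} and its
conjugate, which have degree at most $d+1$. Its only rational points are
the $q^5$ points of $\Delta_X$.

Let $Y$ be as in Theorem~\ref{thm:geo}, so that $\dim Y\ge6$. The form
$\theta_x$ vanishes on $P_x$. Hence Lemma~\ref{lem:theta} shows that $H_X$
lies in a hypersurface which is smooth at a general point of $\Delta_X$.
Therefore either a single irreducible component of $H_X$ contains
$\Delta_X$, or all such components have dimension $8$. In the first case,
let $Y^*$ be that component. In the second case, let $Y^*$ be given by
Lemma~\ref{lem:degree} with $j=2$ and $\gamma=(d+1)^2$. In both cases,
$Y^*\subset H_X$ is an absolutely irreducible $\mF_q$-variety of dimension
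$s$ with $6\le s\le9$, and its degree is at most $\gamma_0:=(d+1)^8$.

Suppose that $q\ge10(d+1)^{35}$. Then
$q\ge10\gamma_0^{13/3}>20\gamma_0^2$, and Theorem~\ref{thm:CM} gives
\[
\#Y^*(\mF_q)\ge\Big(1-\frac1{\sqrt{10}}-\frac12\Big)q^s>\frac{q^6}{6}>q^5.
\]
This is a contradiction.
\end{proof}

\end{document}
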